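\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\title{A Spectral Proof of the Classification of\\ Weisfeiler--Leman Colorings on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

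\begin{document}
\maketitle

\begin{abstract}
Kiefer and Neuen proved a trichotomy for the coloring that the $2$-dimensional Weisfeiler--Leman algorithm computes on a $3$-connected planar graph: a single vertex fixes the whole graph, or some color defines a matching, or at most two colors induce a connected subgraph from an explicit list built on the Platonic and Archimedean solids. Their proof is a long analysis of the subgraphs that edge colors can induce.

We give a short proof. We take a Colin de Verdi\`ere matrix of maximum corank among those that are constant on the color classes. Its nullspace shows that the color classes are the orbits of the automorphism group, except in one rigid situation in which every edge color already induces a graph from the list. For orbits, the trichotomy can be read off from one chamber of a reflection group.
\end{abstract}

\section{Introduction}

The $2$-dimensional Weisfeiler--Leman algorithm ($2$-WL) \cite{WL68} colors the ordered pairs of vertices of a graph by repeatedly counting colored triangles. It is a basic tool in isomorphism testing and has the expressive power of counting logic with three variables \cite{CFI92}. Each color class is a union of orbits of the automorphism group, but in general a class can be highly regular without reflecting any symmetry.

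On planar graphs, much more can be said. Grohe \cite{Grohe98} showed that some fixed dimension of the algorithm identifies all of them, and Kiefer, Ponomarenko, and Schweitzer \cite{KPS19} showed that dimension $3$ suffices. Kiefer and Neuen \cite{KN22} then described the colorings computed by $2$-WL itself. Their main result is the following trichotomy. Here $G[c]$ and $G[c,c']$ are the subgraphs formed by the edges of the given colors, and $\CL_1,\CL_2$ are the lists of connected graphs in Definition~\ref{def:lists}.

\begin{theorem}\label{thm:main}
Let $G$ be a $3$-connected planar graph, possibly arc-colored, and let $\chi$ be the coloring computed by $2$-WL. Then one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item There is a vertex $v$ for which the colors $\chi(v,w)$, $w\in V(G)$, are pairwise distinct.
\item Some edge color defines a matching.
\item There is an edge color $c$ with $G[c]\in\CL_1$, or there are edge colors $c,c'$ with $G[c,c']\in\CL_2$.
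\end{enumerate}
\end{theorem}

This form is slightly stronger than the one in \cite{KN22}. There, Option (A) only says that individualizing $v$ and running $1$-WL on the pair-colored graph gives a discrete coloring, and Option (C) also admits bipyramids.

\paragraph{Our Contribution}
We give a new and much shorter proof of Theorem~\ref{thm:main}. The original proof works with colors throughout. It redoes the classification of edge-transitive planar graphs in terms of colors, sorts the edge colors into types, extends Tutte's spring embedding theorem, and examines how two colors can interleave, excluding many configurations through Kuratowski minors. We replace all of this by showing that the colors come from actual symmetries.

\begin{theorem}\label{thm:orbits}
Let $G$ and $\chi$ be as in Theorem~\ref{thm:main}. Then the color classes of $\chi$ are the orbits of $\Aut(G)$ on pairs of vertices, or $G[c]\in\CL_1$ for every edge color $c$.
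\end{theorem}

To prove this, we place the vertices in $\RR^2$ or $\RR^3$ so that colors determine inner products. Pairs of equal color are then related by an isometry, and Section~\ref{sec:profiles} gives a simple condition under which such an isometry yields an automorphism. In Section~\ref{sec:nullspace}, we obtain the placement from the nullspace of a single matrix, without any prior knowledge of the graphs $G[c]$. Section~\ref{sec:sphere} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:orbits}.

Besides textbook material, we use three classical results, stated as Theorems~\ref{thm:nine}, \ref{thm:mani}, and~\ref{thm:cdv}. None of them concerns the WL algorithm, and we use no result from \cite{KN22}.

\paragraph{Related Work}
Li, Ponomarenko, and Zeman \cite{LPZ26} used the second eigenspace of the Laplacian to represent the $2$-WL coloring of a $3$-connected planar graph in dimension at most three. Their main theorem assumes that the color classes are orbits. Delle Rose et al.\ \cite{DKRPB23} showed that $2$-WL recovers point sets in $\RR^3$ up to isometry.

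Recently, Garc\'ia, Montealegre, R\'ios-Wilson, and Valenzuela \cite{GMRV26} proved that $2$-WL identifies all planar graphs. They take the classification of the graphs $G[c]$ from \cite{KN22} as an input and construct, family by family, representations in which colors determine inner products. For the polyhedral families they use Colin de Verdi\`ere matrices. Our Lemma~\ref{la:orbits} is a variant of their small-stabilizer criterion, and they also separate two mirror halves of a graph by opposite heights, as we do in Section~\ref{sec:two}.

Our method for raising the corank of a matrix, including the deformation of a representation in the plane, is adapted from Lov\'asz and Schrijver \cite{LS17}. What we add is a version that respects the colors, the analysis of corank two and three built on it, and the deduction of the trichotomy.

\section{Preliminaries}

\subsection{Graphs}

Graphs are finite and simple. They may carry an \emph{arc coloring}, that is, colors on the ordered pairs of equal or adjacent vertices, which automorphisms must preserve. From now on, $G=(V,E)$ is a $3$-connected planar graph. We assume $|V|\ge4$, since Theorem~\ref{thm:main} is immediate for smaller complete graphs.

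\paragraph{The Lists}
The \emph{$s$-subdivision} of a graph replaces each edge with $s$ parallel paths of length two. In a \emph{parallel subdivision}, each edge is either kept or replaced with a positive number of such paths. The \emph{$C_4$-subdivision} replaces each edge $vw$ with a $4$-cycle and joins two opposite vertices of that cycle to $v$ and $w$, respectively. Applying this to $h$ parallel edges gives $K_{2,h}^*$. The graph $C_m^*$ arises from a $2m$-cycle by replacing every second edge with two parallel paths of length two. To \emph{truncate} a vertex of degree $k$ in a plane graph is to replace it with a $k$-cycle whose vertices inherit one edge each. The five \emph{chamfered} Platonic graphs arise from the cube, the rhombic dodecahedron, and the rhombic triacontahedron by truncating one class of the bipartition.

Call the five Platonic graphs, the cuboctahedron, and the icosidodecahedron the \emph{seven solids}.

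\begin{definition}\label{def:lists}
The list $\CL_1$ consists of
\begin{itemize}[nosep]
\item the cycles and the graphs $K_{2,\ell}$ for $\ell\ge3$,
\item the seven solids, the rhombic dodecahedron, and the rhombic triacontahedron,
\item the $1$-subdivisions of the seven solids, and
\item the $2$-subdivisions of cycles and of Platonic graphs.
\end{itemize}
The list $\CL_2$ consists of the parallel subdivisions of
\begin{itemize}[nosep]
\item the truncated and the chamfered Platonic graphs, and the prisms,
\item the cuboctahedron, the rhombicuboctahedron, and the rhombicosidodecahedron, and
\item the $C_4$-subdivisions of Platonic graphs, $K_{2,h}^*$ for $h\ge3$, and $C_m^*$ for $m\ge2$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{FI79}, see also \cite{GS87}]\label{thm:nine}
A connected planar graph of minimum degree at least $3$ whose automorphism group is transitive on undirected edges is one of the seven solids, the rhombic dodecahedron, or the rhombic triacontahedron.
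\end{theorem}

Note that the two rhombic graphs are not regular.

\paragraph{Drawings}
A \emph{drawing} of a graph is an embedding into the unit sphere in which each edge is a great-circle arc of length less than $\pi$.

\begin{theorem}[Mani \cite{Mani71}]\label{thm:mani}
The graph $G$ is the skeleton of a convex polytope in $\RR^3$ such that every automorphism of $G$ is induced by an isometry of the polytope.
\end{theorem}

\begin{observation}\label{obs:face}
If a drawn graph is disconnected, then one of its components, taken by itself, has a face of area greater than $2\pi$.
\end{observation}

\begin{proof}
Take components $K,K'$. Let $F$ be the face of $K$ containing $K'$, and $F'$ the face of $K'$ containing $K$. The complement of $F$ is connected, contains $K$, and avoids $K'$, so it lies in $F'$. Thus the open sets $F$ and $F'$ cover the sphere and overlap.
\end{proof}

\subsection{The Weisfeiler--Leman Algorithm}

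The algorithm $2$-WL first colors each pair $(v,w)$ by the colored ordered subgraph it induces. It then repeatedly refines the color of $(v,w)$ by the multiset of color pairs of $(v,z)$ and $(z,w)$, for $z\in V$. The final coloring $\chi$ is invariant under $\Aut(G)$. The color $\chi(v,w)$ determines $\chi(v,v)$, $\chi(w,w)$, $\chi(w,v)$, and, for all colors $a,b$, the number of $z$ with $\chi(v,z)=a$ and $\chi(z,w)=b$.

Let $A_a$ be the $0/1$ matrix of the pairs of color $a$. The span $\CA$ of these matrices consists of the matrices whose entries depend only on colors. By the above, $\CA$ contains the identity and is closed under products and transposition. In particular, it contains the orthogonal projection onto the nullspace of each of its symmetric members $M$, since this projection is a polynomial in $M$.

An \emph{edge color} is a color $c=\chi(v,w)$ with $vw\in E$. The graph $G[c]$ consists of all such edges and their ends, and $G[c,c']$ is the union of $G[c]$ and $G[c']$. The color $c$ \emph{defines a matching} if $G[c]$ has maximum degree $1$ and $\chi(v,v)\neq\chi(w,w)$. We call $\chi$ an \emph{orbit coloring} if its classes are the orbits of $\Aut(G)$ on pairs.

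Option (A) implies that $2$-WL identifies $G$, as asserted in \cite{KN22}. Indeed, let $G'$ be a graph that $2$-WL does not distinguish from $G$, and let $v'$ be a vertex of $G'$ with the color of $v$. Map each $y$ to the unique $y'$ such that $(v',y')$ has the color of $(v,y)$. Since $y$ is the only vertex with its color as seen from $v$, the color of $(y,z)$ is determined by those of $(v,y)$ and $(v,z)$, in the same way in both graphs. So the map is an isomorphism.

\subsection{Colin de Verdi\`ere Matrices}

A symmetric matrix indexed by the vertices of a graph is \emph{well-signed} if its off-diagonal entries are negative on edges and zero elsewhere. Following \cite{LS17}, we call it \emph{good} if, in addition, it has exactly one negative eigenvalue, counted with multiplicity. By the Perron--Frobenius theorem, the least eigenvalue of a well-signed matrix of a connected graph is simple and has a positive eigenvector. Hence every nonzero null vector of a good matrix for $G$ takes both signs.

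If $M$ has corank $d$, then a basis of its nullspace forms the coordinates of a map $x\colon V\to\RR^d$, called a \emph{nullspace representation}. It satisfies $\sum_w M_{vw}x_w=0$ for all $v$.

\begin{theorem}[van der Holst \cite{vdH95}, Lov\'asz and Schrijver \cite{LS99}]\label{thm:cdv}
A good matrix for the $3$-connected planar graph $G$ has corank at most $3$. If the corank is $3$ and $x$ is a nullspace representation, then all $x_v$ are nonzero, and the points $x_v/\|x_v\|$, joined by shortest arcs along the edges, form an embedding of $G$ into the sphere.
\end{theorem}

Neither part requires the Strong Arnold Property; for the first, see also \cite[Corollary~13.10.2]{GR01}.

\section{From Coordinates to Automorphisms}\label{sec:profiles}

A map $x\colon V\to\RR^d$ is \emph{coherent} if its Gram matrix $X$ belongs to $\CA$. Fix such a map. For a vertex $v$ and a color $a$, put
\[
x_v^a=\sum_{w\colon\chi(v,w)=a}x_w .
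\]
The \emph{profile} $\xi(v)$ consists of the color $\chi(v,v)$ and the family $(x_v^a)_a$, which includes $x_v$ itself. Let $L_v$ be the span of this family. Orthogonal maps act on profiles by acting on the vectors. The inner product $\langle x_v^a,x_w^b\rangle=(A_aXA_b\T)_{vw}$ depends only on $a$, $b$, and $\chi(v,w)$. Since a Gram matrix determines a family of vectors up to an orthogonal map, we obtain the following.

\begin{observation}\label{obs:gram}
If two tuples of vertices have equal colors on all corresponding pairs, then some orthogonal map sends the profiles of the first tuple to those of the second.
\end{observation}

\begin{lemma}\label{la:profile}
Suppose $L_u$ has codimension at most $1$. Let $\sigma$ be the reflection in $L_u$, or the identity if $L_u=\RR^d$.
\begin{enumerate}[label=(\arabic*)]
\item If $\chi(u,z^*)=\chi(u,z)$, then $\xi(z^*)\in\{\xi(z),\sigma\xi(z)\}$.
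\item If $\xi(u')=\rho\xi(u)$ for an orthogonal map $\rho$, then there is a permutation $\gamma$ of $V$ with $\xi(\gamma z)=\rho\xi(z)$ and $\chi(u',\gamma z)=\chi(u,z)$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi(u')=\rho\xi(u)$, fix $z$, and put $a=\chi(u,z)$. The only orthogonal maps sending $\xi(u)$ to $\xi(u')$ are $\rho$ and $\rho\sigma$. By Observation~\ref{obs:gram}, every $z'$ with $\chi(u',z')=a$ therefore has profile $\rho\xi(z)$ or $\rho\sigma\xi(z)$. The case $u'=u$ and $\rho=\mathrm{id}$ gives (1).

Suppose these two profiles differ. Then $x_z^b\notin L_u$ for some color $b$. The sum of the vectors $x_{z'}^b$ over all these $z'$ lies in $L_{u'}$, because $A_aA_b$ is a linear combination of the matrices $A_c$. So the components normal to $L_{u'}$ cancel, and the two profiles occur equally often. The same holds at $u$, and $u$ and $u'$ have equally many partners of color $a$. This gives (2).
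\end{proof}

\begin{lemma}\label{la:orbits}
If all profiles are distinct and some $L_u$ has codimension at most $1$, then $\chi$ is an orbit coloring.
\end{lemma}

\begin{proof}
Let $\chi(v,w)=\chi(v',w')$. Choose $u'$ with $\chi(u',v')=\chi(u,v)$ and $\chi(u',w')=\chi(u,w)$, and an orthogonal map $\rho$ sending the profiles of $u,v,w$ to those of $u',v',w'$. The permutation $\gamma$ from Lemma~\ref{la:profile} maps $(v,w)$ to $(v',w')$. We show that $\chi(\gamma y,\gamma z)=\chi(y,z)$ for all $y,z$, so that $\gamma$ is an automorphism.

Since $\chi(u,y)=\chi(u',\gamma y)$, there is a vertex $z^*$ with
\[
\chi(u,z^*)=\chi(u',\gamma z)=\chi(u,z)\qquad\text{and}\qquad\chi(y,z^*)=\chi(\gamma y,\gamma z).
\]
If $z^*=z$, we are done. Otherwise $\xi(z^*)=\sigma\xi(z)\ne\xi(z)$, so some difference $x_z^b-x_{z^*}^b$ is a nonzero normal vector of $L_u$. For every color $a$, we have
\[
\langle x_y^a,x_{z^*}^b\rangle=\langle x_{\gamma y}^a,x_{\gamma z}^b\rangle=\langle x_y^a,x_z^b\rangle .
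\]
Thus $\sigma$ fixes $\xi(y)$. By Lemma~\ref{la:profile}(1), no other vertex has the color of $y$ as seen from $u$. Now $\chi(u,z^*)=\chi(u,z)$ forces $\chi(y,z^*)=\chi(y,z)$.
\end{proof}

\section{Nullspace Representations}\label{sec:nullspace}

In this section, we prove Theorem~\ref{thm:orbits}. Fix a good matrix $M\in\CA$ whose corank $d$ is as large as possible. Subtracting the second smallest eigenvalue from the diagonal of the negated adjacency matrix shows that $d\ge1$. Let $x$ be the nullspace representation given by an orthonormal basis. Its Gram matrix is the projection onto the nullspace, so $x$ is coherent.

\subsection{Raising the Corank}

The next lemma, modeled on \cite[Section~2.2]{LS17}, is used twice.

\begin{lemma}\label{la:raise}
Let $(M^t)_{0\le t<1}$ be a continuous family of well-signed matrices for $G$ of corank at least $d$, where $M^0$ is good and has corank $d$. Suppose that
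\[
M^t=R^t-\sum_{z\in Z}c_z(t)\,zz\T ,
\]
where $Z\neq\emptyset$ is a set of vectors with distinct supports of size $1$ or $2$, and where $R^t\to R$ and $c_z(t)\to\infty$ as $t\to1$. If $Z=\{z\}$, suppose also that the principal submatrix $R'$ of $R$ outside $\supp z$ is well-signed and has a null vector taking both signs. Then some $M^t$ is good and has corank greater than $d$.
\end{lemma}

\begin{proof}
For $t$ close to $1$, the matrix $M^t$ is negative definite on a plane. If $|Z|\ge2$, take the span of two members of $Z$. If $Z=\{z\}$, then $G-\supp z$ is connected, so the least eigenvalue of $R'$ is negative by the Perron--Frobenius theorem. Take the span of $z$ and a corresponding eigenvector, padded with zeros.

The set of $t$ for which $M^t$ is good of corank exactly $d$ is open, since nonzero eigenvalues locally keep their signs. By the first paragraph, there is a least $t$ outside this set. By continuity, the second smallest eigenvalue of this $M^t$ is $0$. As the least eigenvalue is simple, $M^t$ is good, and so its corank exceeds $d$.
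\end{proof}

\begin{lemma}\label{la:nondegenerate}
No $x_v$ is zero, there is no edge $vw$ for which $x_v$ and $x_w$ point in opposite directions, and $d\in\{2,3\}$.
\end{lemma}

\begin{proof}
Let $Z$ contain the unit vector $e_v$ for each $v$ with $x_v=0$, and the vector $\|x_w\|e_v+\|x_v\|e_w$ for each edge $vw$ whose ends have nonzero vectors of opposite directions. These vectors are orthogonal to the nullspace of $M$. So the matrices $M^t=M-\frac{t}{1-t}\sum_{z\in Z}zz\T$ are well-signed, belong to $\CA$, and have corank at least $d$.

If $d=1$, then $x$ takes both signs, and the vertices and edges recorded in $Z$ separate the positive vertices from the negative ones. Hence $|Z|\ge2$. If $d\ge2$ and $Z=\{z\}$, then the vectors $x_v$ with $v\in\supp z$ span at most a line. So some nonzero null vector of $M$ vanishes on $\supp z$, and it takes both signs. Thus, if $d=1$ or $Z\neq\emptyset$, Lemma~\ref{la:raise} contradicts the choice of $M$. Finally, $d\le3$ by Theorem~\ref{thm:cdv}.
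\end{proof}

Let $D\in\CA$ be the diagonal matrix with entries $\|x_v\|$. Replacing $M$ with $DMD$ and $x_v$ with $x_v/\|x_v\|$, we assume from now on that all $x_v$ are unit vectors.

\subsection{Corank Two}\label{sec:two}

\begin{lemma}\label{la:two}
If $d=2$, then $\chi$ is an orbit coloring.
\end{lemma}

\begin{proof}
Every $L_v$ contains $x_v$ and so has codimension at most $1$. Call distinct vertices \emph{twins} if they have the same profile. If there are no twins, Lemma~\ref{la:orbits} applies, so assume there are some. We will show that twins are mirror images of each other and then separate them by a third coordinate.

We first lift the circle to the sphere. The matrix used for this need not belong to $\CA$.

\begin{claim}\label{cl:lift}
There is a good matrix $M'$ of corank $3$ with a nullspace representation $v\mapsto(x'_v,h_v)\in\RR^2\times\RR$ such that
\begin{itemize}[nosep]
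\item the $x'_v$ are unit vectors, and $x'_v=x'_w$ if and only if $x_v=x_w$,
\item $x'_v\ne-x'_w$ for every edge $vw$, and
\item every permutation of $V$ that preserves $M$ and $x$ also preserves $M'$.
\end{itemize}
\end{claim}

\begin{claimproof}
Since null vectors take both signs, the points $x_v$ lie in no closed half-circle. They cut the circle into at least three \emph{gaps}. View each edge as the shorter arc between its ends. Some gap is covered by two edges, since otherwise two gaps would yield an edge cut of size at most $2$. Stretch this gap continuously while shrinking the others proportionally, and stop when the arc of some edge first reaches length $\pi$. Let this happen at time $1$. Write $x^t_v$ for the positions and $\theta^t_{vw}$ for the arc lengths at time $t$, and let $F$ be the set of edges with $\theta^1_{vw}=\pi$.

For $t<1$, define a well-signed matrix by
\[
M^t_{vw}=M_{vw}\,\frac{\sin\theta^0_{vw}}{\sin\theta^t_{vw}}\quad(vw\in E),\qquad
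M^t_{vv}=-\sum_{w\colon vw\in E}M^t_{vw}\cos\theta^t_{vw},
\]
reading the quotient as $1$ if $x_v=x_w$. Then $M^0=M$ and $\sum_wM^t_{vw}x^t_w=0$ for all $v$. Indeed, the component along $x^t_v$ vanishes by the choice of the diagonal, and the component orthogonal to it is $\sum_wM^t_{vw}\det(x^t_v,x^t_w)$, which does not depend on $t$. So $M^t$ has corank at least $2$. Its quadratic form is
\[
f\T M^tf=\sum_{vw\in E}|M^t_{vw}|\Bigl((1+\cos\theta^t_{vw})(f_v^2+f_w^2)-(f_v+f_w)^2\Bigr).
\]
Since $(1+\cos\theta)/\sin\theta\to0$ as $\theta\to\pi$, all terms converge as $t\to1$, except for $-|M^t_{vw}|(f_v+f_w)^2$ with $vw\in F$. This is the setting of Lemma~\ref{la:raise} with $Z=\{e_v+e_w\mid vw\in F\}$.

It remains to check the extra condition when $F=\{vw\}$. Some point lies outside the arc of $vw$, as the original points lie in no half-circle. Some point lies in its interior, since otherwise the arc is just the stretched gap, and the second edge covering that gap belongs to $F$ as well. Hence $y\mapsto\det(x^1_v,x^1_y)$ takes both signs and vanishes at $v$ and $w$. Passing to the limit in the rows of $M^t$ other than $v$ and $w$ shows that it gives a null vector of $R'$.

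So some $M'=M^t$ is good and has corank $3$. Put $x'=x^t$, and let $h$ complete its two coordinates to a basis of the nullspace.
\end{claimproof}

Partition $V$ into \emph{blocks} of vertices with equal profile. By Lemma~\ref{la:profile}(2) with $\rho=\mathrm{id}$, two vertices of one block have equally many neighbors of each edge color in each block. In the embedding that Theorem~\ref{thm:cdv} gives for $M'$, each block lies on a meridian. We list its members by decreasing value of $h$.

\begin{claim}\label{cl:twins}
Every block has size at most $2$. If we delete the singleton blocks and the edges between twins, exactly two components remain, formed by the first and by the second members of the blocks.
\end{claim}

\begin{claimproof}
Let $B=(v_1,v_2,\dots)$ be a block. An edge inside $B$ joins consecutive members, and $B$ induces a regular graph. So this graph is edgeless or is the matching $v_1v_2,v_3v_4,\dots$.

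Let $B'=(w_1,w_2,\dots)$ be another block that is adjacent to $B$, with $|B'|\le|B|$. There are no edges $v_iw_j$ and $v_kw_l$ with $i<k$ and $j>l$, because the corresponding segments in $\RR^3$ would meet in a nonzero point. In particular, $v_1$ and $w_1$ cannot both have two neighbors in the other block. By regularity, each vertex of $B$ has exactly one neighbor in $B'$, all these edges have the same color, and each vertex of $B'$ is joined to $|B|/|B'|$ consecutive members of $B$. Thus, if $|B|\ge2$, then $v_1,v_2$ are joined to $w_1,w_2$, respectively, when $|B'|=|B|$, and both are joined to $w_1$ when $|B'|<|B|$.

Consider the blocks of maximum size, and let $\CB$ be a connected component of the adjacency relation among them. Let $\iota$ swap the first two members of each block in $\CB$ and fix all other vertices. By the above, $\iota$ preserves $M$ and $x$, and hence $M'$. So $g=h-h\circ\iota$ is a null vector of $M'$, that is, a linear combination of $h$ and the coordinates of $x'$. The latter are constant on blocks while $g$ is not, so $g$ is strictly monotone along every block. But $g(v_1)>0>g(v_2)$ on each block in $\CB$, and $g$ vanishes at all other vertices. Hence the blocks in $\CB$ have size $2$, and all others are singletons. The description of the edges between blocks now gives the second assertion.
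\end{claimproof}

Put $s_v=1$ and $s_v=-1$ on the two components from Claim~\ref{cl:twins}, and $s_v=0$ elsewhere. Whether two vertices are twins depends only on their color as a pair, so the graph from Claim~\ref{cl:twins} has its adjacency matrix in $\CA$. The powers of this matrix show that colors also determine whether two vertices lie in the same component. Therefore $ss\T\in\CA$, and $v\mapsto(x_v,s_v)$ is a coherent map to $\RR^3$. Its profiles are distinct. If $u$ has a twin, then this twin is the only vertex of its color as seen from $u$, so the new space $L_u$ contains $(x_u,1)$ and $(x_u,-1)$. Lemma~\ref{la:orbits} applies.
\end{proof}

\subsection{Corank Three}

\begin{lemma}\label{la:three}
If $d=3$, then $\chi$ is an orbit coloring, or $G[c]\in\CL_1$ for every edge color $c$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cdv} and Lemma~\ref{la:nondegenerate}, the map $x$ gives a drawing of $G$. In particular, all profiles are distinct. By Lemma~\ref{la:orbits}, we may assume that $L_v=\RR x_v$ for every $v$.

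Let $H=G[c]$. All edges of $H$ have the same length, and the vectors of the neighbors of $v$ in $H$ sum to an element of $L_v$. So \emph{the unit tangent vectors of the edges of $H$ at any vertex sum to zero}. It follows that all degrees are at least $2$, and that the angles between consecutive edges equal $\pi$ at vertices of degree $2$ and are smaller elsewhere. By the Gauss--Bonnet formula, each face of each component has area at most $2\pi$. Hence $H$ is connected by Observation~\ref{obs:face}.

If all degrees are $2$, then $H$ is a cycle. If some but not all are, then every edge has exactly one end of degree $2$. Suppressing these ends leaves great-circle arcs of equal length. This length is at most $\pi$, as otherwise the arcs at $v$ would cross at $-x_v$. If it is $\pi$, then $H\cong K_{2,\ell}$. Otherwise, $H$ is the $1$-subdivision of a drawn regular graph. The edges of that graph again form one color class, since the color of a half-edge determines the color of the pair of ends. Passing to this graph and using Theorem~\ref{thm:nine}, it suffices to show that $H$ is edge-transitive when it has minimum degree at least $3$.

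By Euler's formula, $H$ is then regular of degree $3$, $4$, or $5$, or bipartite with degree $3$ on one side and degree $4$ or $5$ on the other. At a vertex of odd degree, all outgoing arcs have the same color. Since colors determine distances, each edge there makes the smallest occurring angle with the same number of other edges. This number is $2$ by parity, so the edges are equally spaced. At a vertex of degree $4$, the tangent vectors form two opposite pairs.

Suppose degree $4$ occurs. By Euler's formula, some face is an equilateral triangle if $H$ is regular, and some face is a rhombus with two opposite angles $2\pi/3$ if it is not. All cycles of $H$ of the same length as this face are congruent to it. Let $\delta<\pi$ be their angle at vertices of degree $4$. Colors determine the number of $3$-cycles and $4$-cycles through an edge, so every edge lies on such a cycle. If $\delta=\pi/2$, the edges are equally spaced at every vertex. Otherwise, an edge makes the angle $\delta$ with only one other edge at an end of degree $4$, and thus lies on exactly one such cycle. Then all degrees are even, so $H$ is $4$-regular and each edge lies on exactly one triangle.

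In all cases, an edge together with the degrees of its ends, and in the last case the side on which its triangle lies, determines the adjacent edges and the same data for them. Any edge can be moved to any other by an isometry respecting these data. As $H$ is connected, such an isometry preserves $H$.
\end{proof}

Theorem~\ref{thm:orbits} follows from Lemmas~\ref{la:nondegenerate}, \ref{la:two}, and~\ref{la:three}.

\section{Orbits on the Sphere}\label{sec:sphere}

It remains to prove Theorem~\ref{thm:main} when $\chi$ is an orbit coloring. Each graph $G[c]$ is then the orbit of an edge under $\Gamma=\Aut(G)$. Projecting the polytope of Theorem~\ref{thm:mani} from its centroid gives a drawing of $G$ on which $\Gamma$ acts by isometries. Recall that a nontrivial isometry of the sphere with a fixed point is a rotation or a reflection, and that only a reflection can fix two distinct non-antipodal points.

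\subsection{A Single Orbit}

\begin{lemma}\label{la:single}
Let $H$ be the orbit of an edge. If the stabilizer of a component of $H$ fixes no point of the sphere, then $H\in\CL_1$.
\end{lemma}

\begin{proof}
Suppose $H$ is disconnected. Its components are congruent, so by Observation~\ref{obs:face} each has a face of area greater than $2\pi$. This face is invariant under the stabilizer of the component. It is a simply connected domain, and a finite group of isometries of its hyperbolic metric has a fixed point. This contradicts the hypothesis. So $H$ is connected. It is not a star or a single edge, whose center would be fixed, and hence all degrees are at least $2$.

If all degrees are $2$, then $H$ is a cycle, and if none is, Theorem~\ref{thm:nine} applies. Otherwise, $H$ is the $s$-subdivision of a connected graph $H_0$ on whose arcs $\Gamma$ acts transitively. Thus $H_0$ is a single edge, a cycle, or one of the seven solids. In the first case, $H\cong K_{2,s}$. In the other cases, the ends of an edge of $H_0$ are not antipodal. Their common stabilizer therefore has order at most $2$, and it is transitive on the $s$ paths between them. So $s\le2$. If $s=2$ and $H_0$ is one of the seven solids, then each edge of $H$ lies between a face of length $4$ and a face inherited from $H_0$. By transitivity, all faces of $H_0$ have the same length, and $H_0$ is Platonic.
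\end{proof}

\subsection{The Classification Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:orbits}, we may assume that $\chi$ is an orbit coloring. Suppose that (A) and (B) fail. Then every vertex stabilizer $\Gamma_v$ is nontrivial, and no edge joins vertices that have equal stabilizers and lie in different orbits. Call the fixed circles of the reflections in $\Gamma$ \emph{mirrors}.

First suppose that some vertex $v$ lies on no mirror, and let $w$ be a neighbor. The group $\Gamma_v$ consists of rotations and fixes only $\pm v$. The group $\Gamma_w$ does not fix $v$, since it would then contain a reflection fixing $v$. Both groups stabilize the component of the orbit of $vw$ that contains $v$. So Lemma~\ref{la:single} gives (C).

Now suppose that every vertex lies on a mirror. The vertices do not lie on a single great circle, so there are at least two mirrors. We use the standard description of the group $W\le\Gamma$ generated by the reflections (see \cite{Coxeter73}). The mirrors cut the sphere into congruent lunes or triangles, on which $W$ acts simply transitively. A closed such \emph{chamber} $\Delta$ meets every $W$-orbit exactly once. The reflections in its sides generate $W$, and those in the sides through a point of $\Delta$ generate the stabilizer of that point in $W$. We have $\Gamma=W\Gamma_\Delta$, where $\Gamma_\Delta$ is the stabilizer of $\Delta$. Since no mirror meets the interior of $\Delta$, the group $\Gamma_\Delta$ consists of rotations about the center of $\Delta$ and acts freely on its sides.

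If a mirror crosses an edge at an interior point, then the edge meets its own image and so equals it. The crossing is thus perpendicular and at the midpoint, where we insert a \emph{dummy} vertex. Let $Q$ be the part of the resulting graph that lies in $\Delta$. All vertices of $Q$ lie on the boundary of $\Delta$, and dummies have degree $1$ in $Q$. A \emph{chord} is an edge of $Q$ through the interior of $\Delta$. We record three facts.
\begin{enumerate}[label=(\roman*)]
\item A subgraph of $Q$ has a connected $W$-orbit if and only if it is connected and meets every side. This follows from the description of the point stabilizers. In particular, $Q$ is connected and meets every side.
\item Every vertex in the interior of a side is incident with a chord. For a dummy, this holds by perpendicularity. A vertex of $G$ has degree at least $3$, so it has an edge leaving the mirror.
\item No edge of $Q$ has both ends in the interior of the same side. Such an edge would run along the side, so neither end would be a dummy. Its ends would have the same stabilizer and lie in different orbits.
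\end{enumerate}

\begin{description}[style=unboxed,leftmargin=0pt,listparindent=\parindent]
\item[Case $\Gamma_\Delta\neq1$:]
Identify the boundary of $\Delta$ with $\RR/k\ZZ$, where $k\in\{2,3\}$ is the number of sides, so that the corners are the integers and a generator $r$ of $\Gamma_\Delta$ acts by adding $1$. Assign to each edge of $Q$ a shortest interval between its ends. No interval is longer than $1$, as the edge would cross its image under $r$.

Suppose all intervals are shorter than $1$. Since edges do not cross, any two intervals are nested or have disjoint interiors. Their union is connected and invariant under $r$, so the maximal intervals tile the boundary. If one of them has a corner in its interior, then the space between it and its next translate contains an interval that violates (iii). Otherwise, every interval lies within a side and there are no chords. But some interval has an end in the interior of a side, which contradicts (ii).

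So some edge joins a vertex $v$ to $rv$. Its $\Gamma_\Delta$-orbit is connected and meets every side, and by (i) its $\Gamma$-orbit is connected. The group $W$ fixes no point if $\Delta$ is a triangle, and otherwise fixes only the two corners, which $r$ swaps. Hence Lemma~\ref{la:single} gives (C).

\item[Case $\Gamma=W$ and $\Delta$ is a lune:]
As $|V|\ge4$, some vertex of $G$ lies in the interior of a side. By (ii), it has a chord, which ends in the interior of the other side. The orbit of this chord is a cycle, so (C) holds.

\item[Case $\Gamma=W$ and $\Delta$ is a triangle:]
If an edge of $Q$ meets all three sides, then (i) and Lemma~\ref{la:single} give (C). So assume, using (iii), that every edge meets exactly two sides. By (i), two edges with a common end $v$ meet different pairs of sides. Then $v$ is not a dummy and lies in the interior of a side $S_2$. By (ii), we may name the other sides $S_1,S_3$ so that $v$ has a chord $vu$ with $u$ in the interior of $S_1$. It also has an edge $vw$ where $w$ lies in the interior of $S_3$ or is the corner $S_2\cap S_3$. Let $H$ be the union of the orbits of these two edges. We show that $H\in\CL_2$.

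Let $\pi/p$, $\pi/q$, and $\pi/m$ be the angles at $S_1\cap S_2$, $S_2\cap S_3$, and $S_1\cap S_3$. Up to order, $(p,q,m)$ is $(2,2,n)$ with $n\ge2$ or $(2,3,n)$ with $n\in\{3,4,5\}$. The images of $S_2$ form a bipartite plane graph $P$ with two kinds of vertices, of degrees $p$ and $q$. Each edge of $P$ carries one image of $v$.

Around each vertex of the first kind, the images of $vu$ link the $p$ images of $v$ cyclically. The links are edges if $u$ is a dummy and paths of length two otherwise. For $p=2$ they are paths, since $G$ is simple. If $w$ is interior to $S_3$, the same happens around each vertex of the second kind. If $w$ is the corner, then each vertex of the second kind is instead joined to the $q$ images of $v$ around it. For $q=2$ this is a single link, and only then can the corner be a dummy. So $H$ is a parallel subdivision of the graph given by the following table.

\begin{center}\small
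\begin{tabular}{p{2.6cm}p{3.5cm}p{3.9cm}p{2.8cm}}
\hline
angles & $P$ & $w$ interior, or $q=2$ & $w$ corner, $q\ge3$\\
\hline
$p,q\ge3$ & cube,\newline rh.\ dodecahedron,\newline rh.\ triacontahedron & cuboctahedron,\newline rhombicuboctahedron,\newline rhombicosidodecahedron & chamfered\newline Platonic graph\\[3pt]
just one of $p,q$\newline is $2$, and $m\ge3$ & $1$-subdivision of a\newline Platonic graph & truncated\newline Platonic graph & $C_4$-subdivision of\newline a Platonic graph\\[3pt]
just one of $p,q$\newline is $2$, and $m=2$ & $K_{2,\max(p,q)}$ & prism & $K_{2,q}^*$\\[3pt]
$p=q=2$ & cycle of length $2m$ & $C_m^*$ & ---\\
\hline
\end{tabular}
\end{center}
\end{description}
Thus $H\in\CL_2$, and (C) holds in this last case as well.
\end{proof}

The same tools recover the description of individual colors in \cite{KN22}, in particular of those called Type~III there.

\begin{corollary}
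For every edge color $c$, the graph $G[c]$ is a disjoint union of stars, a disjoint union of cycles, or a member of $\CL_1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:orbits} and Lemma~\ref{la:single}, we may assume that $G[c]$ is an orbit and that the stabilizer of a component $K$ fixes a point $p$. This stabilizer is transitive on the edges of $K$. If $p$ or $-p$ is a vertex of $K$, then $K$ is a star. Otherwise, at most two elements of the stabilizer fix any given vertex. If the ends of an edge lie in different orbits, all degrees are therefore at most $2$. If they lie in the same orbit, then all vertices of $K$ lie on a circle around $p$ and all edges have equal length, so again all degrees are at most $2$. An edge-transitive path is a star, so $K$ is a star or a cycle.
\end{proof}

\section{Conclusion}

The three options of Theorem~\ref{thm:main} have a simple geometric meaning for an orbit coloring. Option (A) is a vertex with trivial stabilizer, and Option (B) is an edge between inequivalent vertices with equal stabilizers. In the absence of both, one or two edges generate a connected graph, and the lists $\CL_1$ and $\CL_2$ record the ways in which this can happen on the sphere.

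Li, Ponomarenko, and Zeman \cite{LPZ26} expect that $\chi$ is an orbit coloring for every $3$-connected planar graph. Theorem~\ref{thm:orbits} confirms this unless every edge color induces a graph from $\CL_1$. The trichotomy does not require the remaining case, and we have not addressed it.

\end{document}
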